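\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\SFH}{SFH}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Links of small Khovanov rank]{A short proof of the classification of links of small Khovanov rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie and Zhang determined the links whose Khovanov homology over $\bZ/2$ has rank at most $8$, and the three-component links for which the rank is at most $12$. We derive both results from one dimension count in link Floer homology. The count replaces the use of annular instanton homology, the Burau representation, and the classification of links of minimal rank.
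\end{abstract}

\maketitle

\section{Introduction}

Let $\Kh(L)$ be the Khovanov homology \cite{Kho00} of a link $L\subset S^3$ with coefficients in $\bZ/2$. Its rank is an invariant of the underlying unoriented link.

Khovanov homology recognizes a number of simple links, among them the unknot \cite{KM11}, the unlinks \cite{HN13,BaSe15}, the trefoils \cite{BS22}, the Hopf links \cite{BSX19}, and the forests of unknots \cite{XZ19}. Xie and Zhang \cite{XZ20} went on to list all links of rank at most $8$ and all three-component links of rank at most $12$.

The purpose of this paper is to give a simpler proof of their classification. Let $\sigma$ be the standard generator of the braid group on two strands, and let $L_k$ be the union of the closure of $\sigma^k$ with its axis. Thus $L_0$ is the connected sum of two Hopf links. The links $L_{\pm1}=T(2,\pm4)$ are L4a1 and its mirror image, and the links $L_{\pm2}=T(3,\pm3)$ are L6n1 and its mirror image.

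\begin{Theorem}[Xie--Zhang]\label{thm_two}
A two-component link $L$ satisfies $\rank\Kh(L)\le 8$ if and only if it is the unlink, the Hopf link, or $L_{\pm1}$. The rank equals $8$ exactly when $L$ is $L_{\pm1}$.
\end{Theorem}

\begin{Theorem}[Xie--Zhang]\label{thm_three}
A three-component link $L$ satisfies $\rank\Kh(L)\le 12$ if and only if it is the unlink, the split union of a Hopf link and an unknot, $L_0$, or $L_{\pm2}$. The rank equals $12$ exactly when $L$ is $L_{\pm2}$.
\end{Theorem}

The Khovanov rank of a knot is twice an odd number, and the values $2$ and $6$ characterize the unknot and the trefoils \cite{KM11,BS22}. A link with four or more components has rank at least $16$, by \eqref{eq_sublink} below. The two theorems therefore complete the following list.

\begin{Corollary}[Xie--Zhang]
The links with $\rank\Kh(L)\le 8$ are the unlinks with at most three components, the two trefoils, the Hopf link, the split union of a Hopf link and an unknot, $L_0$, and $L_{\pm1}$. \qed
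\end{Corollary}

The proof in \cite{XZ20} involves two Floer theories. Braid axes are found using the Kronheimer--Mrowka spectral sequence and annular instanton homology. The linking number is then bounded using Dowlin's spectral sequence to knot Floer homology, Morton's formula in terms of the Burau representation, and the Torres condition. The links of minimal rank are quoted from \cite{XZ19}. Binns and Dey \cite{BD22} later gave a Heegaard Floer proof of Theorem \ref{thm_two}, in a version with rational coefficients. They deduce it from a classification of links with knot Floer homology of rank at most $8$, which uses a transverse invariant from contact geometry and a case analysis. That classification does not reach Theorem \ref{thm_three}, where the Floer homology may a priori have dimension $24$.

We use only Heegaard Floer theory, and the same argument serves for both theorems. The link Floer homologies in question have dimensions at most $8$ and $24$. We observe that a nonzero Alexander grading which is not predicted by the linking numbers would, together with its negative, account for at least $8$ or $24$ dimensions, and leave nothing for the gradings which are predicted. So no such grading occurs (Lemma \ref{lem_support}). This produces a disk meeting the other components minimally, and it also bounds the linking number. Cutting along the disk then reveals a braid with at most two strands.

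\begin{remark}
Passing from Khovanov homology to a braid axis by way of link Floer homology is the strategy of Martin \cite{Mar22}. Proposition \ref{prop_cut} combines Martin's braid detection argument, a version of which is credited there to Baldwin, with a parity statement of Li--Xie--Zhang \cite[Propositions 2.7 and 2.8]{LXZ21}. We include a proof, in which a determinant replaces their surgery triangles. The use of $\partial^2=0$ in Lemma \ref{lem_line} is a familiar device; compare \cite[Section 4]{BD22}, which extends a result of Ni. Our contribution is the count in Lemma \ref{lem_support} and the observation that it suffices.
\end{remark}

\section{Preliminaries}

This section collects the general facts about link Floer homology \cite{OS08a} that enter the proof. Let $L=K_1\cup\cdots\cup K_n$ be an oriented link. Its link Floer homology $\HFL(L)$ is a finite-dimensional vector space over a field $\bF$, with a Maslov grading $M$ and Alexander gradings $A_1,\dots,A_n$.

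\begin{remark}
One may take $\bF=\bQ$ or $\bF=\bZ/2$ throughout. Over $\bQ$ we use the signs of Alishahi--Eftekhary \cite{AE15}, which are the ones in Dowlin's theorem (see \cite[Section 2]{BD22}). The results quoted from \cite{OS08a,OS08b} were written over $\bZ/2$ and hold over $\bQ$ with the same proofs; they are used in this form in \cite{Mar22,LXZ21,BD22}. Over $\bZ/2$ no signs are needed, and Nahm's preprint \cite{Nah25} takes the place of \cite{Dow24}.
\end{remark}

We single out the component $K_n$, and set
\[
l_j=|\lk(K_j,K_n)|\quad (j<n),\qquad l=l_1+\cdots+l_{n-1}.
\]
Write $\HFL(L,a)$ for the summand on which $A_n=a$. By \cite[Proposition 8.2]{OS08a},
\begin{equation}\label{eq_symmetry}
\dim\HFL(L,a)=\dim\HFL(L,-a).
\end{equation}

Khovanov homology enters through two inequalities. If $L$ is the union of two sublinks $L'$ and $L''$ with no common component, then $\rank\Kh(L)\ge\rank\Kh(L')\cdot\rank\Kh(L'')$ by Batson--Seed \cite[Theorem 1.1]{BaSe15}. Every knot has rank at least $2$, so for $n\ge2$,
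\begin{equation}\label{eq_sublink}
\rank\Kh(L-K_i)\le\tfrac12\rank\Kh(L).
\end{equation}
Next, let $\Khr$ denote reduced Khovanov homology. One has $\dim\HFL(L)\le 2^{n-1}\dim\Khr(L;\bF)$, by \cite[Corollary 1.7]{Dow24} over $\bQ$ and by \cite[Corollary 1.4]{Nah25} over $\bZ/2$. The universal coefficient theorem and \cite[Corollary 3.2.C]{Shu14} give $\dim\Khr(L;\bF)\le\frac12\rank\Kh(L)$. Hence
\begin{equation}\label{eq_rank}
\dim\HFL(L)\le 2^{n-2}\rank\Kh(L).
\end{equation}

We now recall the differentials associated with a component $K_i$, for $n\ge 2$. Take an admissible Heegaard diagram with one pair of base points $w_j,z_j$ for each $K_j$. Count the holomorphic disks that miss $w_j$ and $z_j$ for all $j\ne i$, with weight $U^{n_{w_i}}V^{n_{z_i}}$. This defines a finitely generated free chain complex over $\bF[U,V]$; in the language of \cite{OS08a}, the variable $V$ records the drop in the $A_i$-filtration. Cancelling the arrows of weight $1$ yields a homotopy equivalent complex $\HFL(L)\otimes\bF[U,V]$, with differential
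\[
\partial=\sum_{p,q\ge0,\ p+q>0}U^pV^q\,\partial_{p,q}.
\]
The endomorphism $\partial_{p,q}$ of $\HFL(L)$ preserves $A_j$ for $j\neq i$, and
\begin{equation}\label{eq_degree}
\partial_{p,q}\ \text{ changes $A_i$ by $p-q$ and changes $M$ by $2p-1$.}
\end{equation}
The coefficient of $UV$ in $\partial^2=0$ is
\begin{equation}\label{eq_anticommute}
\partial_{0,1}\partial_{1,0}+\partial_{1,0}\partial_{0,1}=0.
\end{equation}
Setting $(U,V)=(0,1)$ or $(1,0)$ gives two differentials on $\HFL(L)$,
\[
d_{z_i}=\sum_{q\ge1}\partial_{0,q},\qquad d_{w_i}=\sum_{p\ge1}\partial_{p,0}.
\]

\begin{Proposition}[{\cite[Proposition 7.1]{OS08a}}]\label{prop_forget}
Let $W$ be a two-dimensional space with Maslov gradings $0$ and $-1$, and with all Alexander gradings zero. The homology of $d_{z_i}$ is $\HFL(L-K_i)\otimes W$, with $A_j$ raised by $\frac12\lk(K_i,K_j)$ for each $j\ne i$. Ignoring Maslov gradings, the homology of $d_{w_i}$ is $\HFL(L-K_i)\otimes W$, with $A_j$ lowered by $\frac12\lk(K_i,K_j)$ for each $j\ne i$.
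\end{Proposition}

The second assertion is the first one applied after reversing the orientation of $K_i$, which exchanges $w_i$ and $z_i$.

Two further propositions turn Floer homology into topology. The first is a special case of the detection of the Thurston norm.

\begin{Proposition}\label{prop_disk}
Suppose that $n\ge2$, that $L$ is non-split, and that $\HFL(L,a)=0$ for all $a>l/2$. Then $l>0$, and $K_n$ bounds a disk that meets $K_j$ transversely in exactly $l_j$ points for every $j<n$.
\end{Proposition}

\begin{proof}
Let $x$ be the Thurston norm, in the exterior of $L$, of the class of a punctured Seifert surface of $K_n$. By \cite[Theorem 1.1]{OS08b}, the largest value of $A_n$ on $\HFL(L)$ is $(x+1)/2$. Thus $0\le x\le l-1$.

Choose a norm-minimizing surface in this class. After joining oppositely oriented boundary curves by annuli, its boundary consists of one longitude of $K_n$ and $l_j$ coherently oriented meridians of each $K_j$. Cap off the meridians with disks. A closed component of the result has algebraic intersection zero with each $K_j$, so it contains no caps. What remains is a Seifert surface of $K_n$ meeting each $K_j$ in $l_j$ points. Its genus $g$ satisfies $2g+l-1\le x\le l-1$, so $g=0$.
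\end{proof}

The second uses the following theorems of Juh\'asz on the sutured Floer homology of a balanced sutured manifold $(Y,\gamma)$.
\begin{enumerate}
\item[(a)] Let $S$ be a decomposing surface with no closed components. Suppose that in each component of $R(\gamma)$ the closed curves of $\partial S$ are parallel, coherently oriented and homologically essential. Then decomposing along $S$ replaces $\SFH(Y,\gamma)$ by its summand in the outer $\mathrm{Spin}^c$ structures \cite[Theorem 1.3]{Juh08}.
\item[(b)] Adding two sutures parallel to a suture that does not separate $\partial Y$ doubles the dimension of $\SFH$ \cite[Proposition 9.2]{Juh10}.
\item[(c)] If $Y$ is irreducible and $\dim\SFH(Y,\gamma)=1$, then $(Y,\gamma)$ is a product \cite[Proposition 9.18]{Juh06}, \cite[Theorem 9.7]{Juh08}; see also Ni \cite{Ni07}.
\end{enumerate}

\begin{Proposition}[cf.\ \cite{Mar22,LXZ21}]\label{prop_cut}
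Suppose that $n\ge2$, and that $K_n$ bounds a disk $D$ meeting $K_j$ transversely in exactly $l_j>0$ points for every $j<n$. Then
\[
\dim\HFL(L,\pm l/2)=2^{n-1}r
\]
for an odd integer $r$. If $r=1$, then $L-K_n$ is a closed $l$-strand braid with axis $K_n$.
\end{Proposition}

\begin{proof}
Cutting the exterior of $K_n$ along $D$ turns $L-K_n$ into a tangle $T\subset D\times[0,1]$. Each $K_j$ crosses $D$, always in the same direction, so $T$ consists of $l$ arcs joining the bottom to the top. Let $(Y,\gamma)$ be the exterior of $T$, with one meridional suture on each arc and one suture on $\partial D\times[0,1]$. Put $r=\dim\SFH(Y,\gamma)$.

The space $\HFL(L)$ is the sutured Floer homology of the exterior of $L$ with two meridional sutures on each torus \cite[Proposition 9.2]{Juh06}. Apply (a) to the punctured disk $S$ given by $D$, with its meridional boundary curves placed in $R_+$. Since $\partial S$ crosses the sutures twice, the outer $\mathrm{Spin}^c$ structures are those with $2A_n=\chi(S)-1=-l$, up to an overall sign; see \cite[Theorem 3.11]{Juh08} and \cite[Section 2.3]{Mar22}. The decomposed manifold is $(Y,\gamma)$ with $n-1$ extra pairs of meridional sutures, namely the original pairs on $K_1,\dots,K_{n-1}$. The dimension formula follows from (b) and \eqref{eq_symmetry}.

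The union of $D\times\{0\}$ with a neighborhood of $T$ is contractible, so $H_*(Y,R_-(\gamma);\bZ)=0$ by excision. The matrix of intersection numbers of the $\alpha$- and $\beta$-curves in a sutured diagram presents $H_1(Y,R_-(\gamma);\bZ)$, and therefore has determinant $\pm1$. Modulo $2$, this determinant is the number of generators of the Floer complex. Hence $r$ is odd.

Finally, $Y$ is irreducible because $T$ has no closed components. If $r=1$, then $(Y,\gamma)$ is a product by (c), which means that $T$ is a braid.
\end{proof}

\section{Proof of Theorem \ref{thm_two}}

The three lemmas of this section will be used for both theorems.

\begin{Definition}
An \emph{$i$-line} is a summand of $\HFL(L)$ obtained by fixing the values of all $A_j$ with $j\ne i$. It is preserved by $d_{z_i}$ and $d_{w_i}$, and we call it \emph{acyclic} if it has zero homology for both.
\end{Definition}

\begin{Lemma}\label{lem_line}
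On a nonzero acyclic $i$-line, the grading $A_i$ takes at least three values. Such a line has dimension at least $4$.
\end{Lemma}

\begin{proof}
Since $d_{z_i}$ strictly lowers $A_i$, there are at least two values. Suppose that there are exactly two, $b$ and $b+e$ with $e\ge1$, and let $P$ and $Q$ be the corresponding summands. By acyclicity, both
\[
d_{w_i}=\partial_{e,0}\colon P\to Q\qquad\text{and}\qquad d_{z_i}=\partial_{0,e}\colon Q\to P
\]
are isomorphisms. Their composition is an automorphism of $P$ of Maslov degree $2e-2$, by \eqref{eq_degree}. As $P$ is finite-dimensional, $e=1$. But $\partial_{0,1}$ vanishes on $P$, so \eqref{eq_anticommute} shows that $\partial_{0,1}\partial_{1,0}$ vanishes on $P$, a contradiction. The second assertion follows because an acyclic complex has even dimension.
\end{proof}

\begin{Definition}
We call $L$ \emph{small} if one of the following holds:
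\begin{itemize}
\item $n=2$, both components are unknots, and $\dim\HFL(L)\le 8$;
\item $n=3$, each two-component sublink is an unlink or a Hopf link, and $\dim\HFL(L)\le24$.
\end{itemize}
\end{Definition}

This condition does not depend on the order of the components.

\begin{Lemma}\label{lem_support}
Suppose that $L$ is small, and let $E$ be the set of all numbers $\frac12(\pm l_1\pm\cdots\pm l_{n-1})$. Then $\HFL(L,a)\neq0$ for $a\in E$, and $\HFL(L,a)=0$ for $a\notin E\cup\{0\}$.
\end{Lemma}

\begin{proof}
Let $i<n$. If $L-K_i$ is an unknot or an unlink, the only value of $A_n$ on $\HFL(L-K_i)$ is $0$. If it is a Hopf link, the values are $\frac12$ and $-\frac12$. By Proposition \ref{prop_forget}, $E$ is therefore exactly the set of $A_n$-gradings in which $d_{z_i}$ or $d_{w_i}$ has nonzero homology. This proves the first assertion. It also shows that for $a\notin E$ and every $i<n$, all $i$-lines in $\HFL(L,a)$ are acyclic.

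Suppose that $a\notin E\cup\{0\}$ and $\HFL(L,a)\ne0$, and apply Lemma \ref{lem_line}. If $n=2$, then $\HFL(L,a)$ is a single $1$-line, so its dimension is at least $4$. If $n=3$, then $\HFL(L,a)$ contains a nonzero $1$-line, on which $A_1$ takes at least three values. These values determine three different nonzero $2$-lines in $\HFL(L,a)$, so its dimension is at least $3\cdot4=12$.

By \eqref{eq_symmetry}, the gradings $a$ and $-a$ contribute at least $8$ dimensions when $n=2$, and at least $24$ when $n=3$. Neither lies in $E$, and the gradings in $E$ contribute further dimensions. This contradicts the assumption that $L$ is small.
\end{proof}

\begin{Lemma}\label{lem_braid}
Suppose that $L$ is small and non-split. If $n=3$, suppose also that $l_1=l_2$. Then $l>0$, the link $L-K_n$ is a closed $l$-strand braid with axis $K_n$, and $\dim\HFL(L,l/2)=2^{n-1}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem_support}, $\HFL(L,a)=0$ for $a>l/2$. Proposition \ref{prop_disk} shows that $l>0$, hence that every $l_j>0$, and it supplies the disk required by Proposition \ref{prop_cut}. The gradings $\pm l/2$ therefore contribute $2^nr$ dimensions, with $r$ odd. If $n=2$, this gives $4r\le8$. If $n=3$, then $\HFL(L,0)\ne0$ because $0=\frac12(l_1-l_2)\in E$, and so $8r<24$. In both cases $r=1$.
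\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
By direct computation, the unlink and the Hopf link have Khovanov rank $4$, and $L_{\pm1}$ has rank $8$.

Conversely, let $L=K_1\cup K_2$ satisfy $\rank\Kh(L)\le8$. Inequalities \eqref{eq_sublink} and \eqref{eq_rank} give $\dim\HFL(K_i)\le2$ and $\dim\HFL(L)\le8$. The Floer homology of a knot of genus $g$ has odd dimension, and it is nonzero in the Alexander gradings $\pm g$ \cite{OS04}. Hence both components are unknots, and $L$ is small. If $L$ is split, it is the unlink. Otherwise, by Lemma \ref{lem_braid}, $K_1$ is a closed braid with $l>0$ strands and axis $K_2$, and the $1$-line $\HFL(L,l/2)$ has dimension $2$.

We claim that $l\le2$. Orient $L$ so that $\lk(K_1,K_2)=l$, and apply Proposition \ref{prop_forget} to this line. Its $d_{z_1}$-homology is $W$, so its two generators have Maslov gradings $0$ and $-1$. Its $d_{w_1}$-homology is zero, so some $\partial_{p,0}$ is nonzero on it. By \eqref{eq_degree} we must have $p=1$, and the $A_1$-gradings of the two generators differ by $1$. Lemma \ref{lem_support}, with the components interchanged, places these gradings in $\{-l/2,0,l/2\}$. The claim follows.

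If $l=1$, then $K_1$ is a closed one-strand braid, and together with its axis it forms the Hopf link. If $l=2$, then $L=L_k$ for some odd $k$. In this case $K_1=T(2,k)$ is unknotted, which forces $k=\pm1$.
\end{proof}

\section{Proof of Theorem \ref{thm_three}}

By direct computation, $L_{\pm2}$ has Khovanov rank $12$, and the other three links in the statement have rank $8$.

Conversely, let $L=K_1\cup K_2\cup K_3$ satisfy $\rank\Kh(L)\le12$. By \eqref{eq_sublink}, each two-component sublink has rank at most $6$, so it is an unlink or a Hopf link by Theorem \ref{thm_two}. By \eqref{eq_rank}, $\dim\HFL(L)\le24$. Thus $L$ is small. There are two cases.

\medskip
\noindent{\bf Case 1.} $L$ is split. Then it is the split union of an unknot with a two-component unlink or with a Hopf link, and both possibilities are on the list.

\medskip
\noindent{\bf Case 2.} $L$ is non-split. The three pairwise linking numbers have absolute values in $\{0,1\}$, so two of these values agree. Number the components so that $l_1=l_2$. By Lemma \ref{lem_braid}, the common value is $1$, and $K_1\cup K_2$ is a closed two-strand braid with axis $K_3$. Since this closed braid has two components, $L=L_{2m}$ for some integer $m$. Finally, $|m|=|\lk(K_1,K_2)|\le1$, so $L$ is $L_0$ or $L_{\pm2}$. \qed

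\end{document}
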